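\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Counting Paths in Digraphs by Counting Stable Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a digraph $k$-free if all its directed cycles have length greater than $k$.
Seymour and Sullivan proved that a $2$-free circular interval digraph on $n$ vertices has at most $n^3/16$ induced $3$-vertex directed paths.
We give a one-page counting proof, which also determines when equality holds.
The same count gives a short proof of their other theorem, that a $3$-free digraph has at most $4n^4/75$ directed $4$-vertex paths, with a slightly smaller constant.
\end{abstract}

\section{Introduction}

Let us first fix notation. Digraphs are finite and have no loops or parallel edges, and $n \geq 1$ is the number of vertices of the digraph $G$ under discussion. The sets of out-neighbors and in-neighbors of a vertex $v$ are $N^+(v)$ and $N^-(v)$. Two vertices are {\em adjacent} if an edge joins them in either direction. A {\em non-edge} is a set of two non-adjacent vertices, and a {\em stable triple} is a set of three pairwise non-adjacent vertices. For real $x$, we write $x_+ = \max(x,0)$.

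We call $G$ {\em $k$-free} if all its directed cycles have length greater than $k$. A directed path is {\em induced} if its edges are the only edges of $G$ among its vertices. We write $P_t(G)$ for the number of $t$-vertex directed paths in $G$, and $\tilde P_t(G)$ for the number of these that are induced. Finally, $G$ is a {\em circular interval digraph} if it has a circular ordering of its vertices in which, whenever $uw$ is an edge and $v$ lies strictly inside the clockwise arc from $u$ to $w$, both $uv$ and $vw$ are edges. In such an ordering the out-neighbors of each vertex come immediately after it, and the in-neighbors immediately before it.

Thomass\'e conjectured that $\tilde P_3(G) \leq (n^3-n)/15$ for all $2$-free digraphs, and Bondy proved the bound $2n^3/25$ (see \cite{SS} for both). Hladk\'y, Kr\'al' and Norin have announced a proof of the asymptotic form of the conjecture (see \cite{CLP}). For circular interval digraphs, Seymour and Sullivan \cite{SS} obtained a smaller constant, which is best possible:

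\begin{thm}\label{main}
Every $2$-free circular interval digraph $G$ satisfies $\tilde P_3(G) \leq n^3/16$.
\end{thm}

Their proof, the only earlier one we know, chooses an extremal digraph and determines its structure through a long series of modifications, ending with an exchange along alternating sequences of longest edges and shortest non-edges. One of their steps shows that the chosen digraph has no stable triple. Our observation is that stable triples are the only obstacle. By a form of Goodman's identity (Section~\ref{identitysection}), $\tilde P_3(G)$ is at most $n^3/16$, minus a sum of squares, plus three times the number of stable triples. In Section~\ref{circlesection} we count each stable triple at the vertex opposite its longest gap, and find that the squares outweigh the triples. The argument applies directly to $G$, with no extremal choice and no modification.

The second theorem of \cite{SS}, which arose from the Caccetta--H\"aggkvist conjecture, concerns paths that need not be induced:

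\begin{thm}\label{second}
Every $3$-free digraph $G$ satisfies $P_4(G) \leq \frac{4}{75}n^4$.
\end{thm}

The original proof combines Bondy's bound with two weighted counts of directed $4$-cycles. In Section~\ref{foursection} we keep the easier of the two counts, and replace the other, together with Bondy's bound, by Goodman's identity and a direct count at each vertex. This lowers the constant from $4/75 \approx .0533$ to $.0529$. Everything we use is proved below.

\section{Stable Triples and Goodman's Identity}\label{identitysection}

For a vertex $v$, let $M(v)$ be the set of vertices other than $v$ that are not adjacent to $v$, and let $m(v) = |M(v)|$. Let $s(G)$ be the number of stable triples and $s(v)$ the number containing $v$, so that $\sum_v s(v) = 3s(G)$. Let $I(G)$ be the number of $3$-vertex sets containing exactly two adjacent pairs. Each such set carries at most one induced directed $3$-vertex path, and no other set carries any, so
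\[
\tilde P_3(G) \leq I(G).
\]
The next lemma is a standard variant of a count due to Goodman \cite{G}.

\begin{lemma}\label{identity}
In every digraph $G$,
\[
I(G) = \sum_v \left(\frac n2\, m(v) - m(v)^2 + s(v)\right)
     = \frac{n^3}{16} - \sum_v \left(m(v)-\frac n4\right)^2 + 3s(G).
\]
\end{lemma}

\begin{proof}
A set counted by $I(G)$ consists of a non-edge $\{u,v\}$ and a vertex outside $M(u) \cup M(v)$. (Note that this union contains $u$ and $v$.) For a given non-edge, the number of such vertices is
\[
n - m(u) - m(v) + |M(u) \cap M(v)|.
\]
Now sum over all non-edges. There are $\frac12\sum_v m(v)$ of them, each vertex $v$ is in $m(v)$ of them, and the last term counts each stable triple three times. This gives the first equality, and completing the square gives the second.
\end{proof}

\section{Induced Paths in Circular Interval Digraphs}\label{circlesection}

We prove Theorem~\ref{main} in the following sharper form.

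\begin{thm}\label{sharp}
Every $2$-free circular interval digraph $G$ satisfies
\[
\tilde P_3(G) \leq \frac{n^3}{16} - \frac19 \sum_v \left(m(v)-\frac n4\right)^2.
\]
\end{thm}

The value $n^3/16$ is attained whenever $4$ divides $n$. Place four acyclic tournaments of order $n/4$ around a circle, and add all edges from each one to the next. The induced $3$-vertex paths are obtained by taking one vertex from each of three consecutive tournaments, so there are $4(n/4)^3$ of them.

For the upper bound, one more lemma suffices.

\begin{lemma}\label{triples}
In a circular interval digraph $G$,
\[
s(G) \leq \frac1{24} \sum_v \bigl(3m(v)-n\bigr)_+^2.
\]
\end{lemma}

\begin{proof}
To avoid ties between distances, we count by volume. Partition a circle of circumference $n$ into half-open arcs of length one, and assign them to the vertices in their circular order. The vertices of $M(v)$ are consecutive, so their arcs together form a single, possibly empty, arc $J_v$ of length $m(v)$. For points $p,q$ of the circle, let $d(p,q)$ be the clockwise distance from $p$ to $q$.

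The ordered triples of points $(p,q,r)$ whose vertices form a stable triple make up a set of volume $6s(G)$. Let $\Omega$ be the subset in which $p,q,r$ are in clockwise order and $d(q,r)$ is the largest of the gaps $d(p,q)$, $d(q,r)$, $d(r,p)$. Three points with distinct gaps have exactly one ordering that meets these conditions, and equal gaps occur only on a set of volume zero. Hence $\Omega$ has volume $s(G)$.

Fix a point $p$, in the arc of $v$ say, and fix $\ell = d(q,r)$, so that $q$ determines $r$. If $(p,q,r) \in \Omega$, then $q$ is restricted in two ways.
\begin{itemize}
\item The arc $J_v$ contains $q$ and $r$ but not $p$, so it contains the whole clockwise arc from $q$ to $r$. This confines $q$ to a set of length at most $(m(v)-\ell)_+$.
\item The other two gaps have sum $n-\ell$ and are each at most $\ell$, so $n-2\ell \leq d(p,q) \leq \ell$. This confines $q$ to a set of length at most $(3\ell-n)_+$.
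\end{itemize}
Integrating over $\ell$ and $p$, we obtain
\[
s(G) \leq \sum_v \int_0^n \min\bigl(m(v)-\ell,\ 3\ell-n\bigr)_+ \, d\ell.
\]
If $3m(v) \leq n$, the integral is zero. Otherwise it is the area of a triangle with base $[n/3, m(v)]$ and height $(3m(v)-n)/4$, which is $(3m(v)-n)^2/24$. Lemma~\ref{triples} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Since $m(v) \leq n$, we have $3m(v)-n \leq \frac83\left(m(v)-\frac n4\right)$. Lemma~\ref{triples} therefore gives
\[
3s(G) \leq \frac18 \sum_v \bigl(3m(v)-n\bigr)_+^2 \leq \frac89 \sum_v \left(m(v)-\frac n4\right)^2.
\]
Substituting this in Lemma~\ref{identity} and using $\tilde P_3(G) \leq I(G)$, we obtain Theorem~\ref{sharp}, and with it Theorem~\ref{main}.
\end{proof}

We can also read off that equality holds in Theorem~\ref{main} if and only if $m(v) = n/4$ for every vertex $v$. Necessity is immediate from Theorem~\ref{sharp}. For sufficiency, note that in a circular interval digraph any two out-neighbors of a vertex are adjacent, as are any two in-neighbors. Hence $\tilde P_3(G) = I(G)$, and this is at least $n^3/16$ by Lemma~\ref{identity}.

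The proof of the upper bound used only that each set $M(v)$ is consecutive. So the same bound holds for induced $3$-vertex paths in any undirected graph with a circular ordering of this kind. These are the {\em concave-round} graphs of Bang-Jensen, Huang and Yeo \cite{BHY}.

\section{Paths on Four Vertices in $3$-free Digraphs}\label{foursection}

Theorem~\ref{second} is a consequence of the following.

\begin{thm}\label{four}
Every $3$-free digraph $G$ satisfies $P_4(G) \leq .0529\,n^4$.
\end{thm}

We set up the count as in \cite{SS}. Let $G$ be $3$-free. A {\em square} is a directed cycle of length four, and $Q$ denotes the number of squares in $G$. There are no further edges among the vertices of a square, since such an edge would create a shorter directed cycle. Thus the vertex set of a square carries exactly four $4$-vertex directed paths. Any other set of four vertices induces an acyclic digraph, and so carries at most one. Call an ordered four-tuple of vertices {\em bad} if its entries do not form the vertex set of a $4$-vertex directed path; in particular, every four-tuple with a repeated entry is bad. If $B$ is the number of bad four-tuples, then
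\begin{equation}\label{account}
24P_4(G) = n^4 + 72Q - B.
\end{equation}

We need an upper bound on $Q$ and a lower bound on $B$. The first of these, and the argument for it, are due to Seymour and Sullivan \cite{SS}.

\begin{lemma}\label{squares}
In a $3$-free digraph $G$, we have $16Q \leq n\tilde P_3(G)$.
\end{lemma}

\begin{proof}
Let each induced $3$-vertex directed path share one unit of weight equally among the squares containing it, if there are any. Consider a square with vertices $v_1,v_2,v_3,v_4$ in order, and put $A_i = N^+(v_{i-1}) \cap N^-(v_{i+1})$, with subscripts modulo $4$. Then $v_i \in A_i$. The four sets are pairwise disjoint: a vertex of $A_i \cap A_{i+1}$ would form a directed triangle with $v_{i+2}$ and $v_{i-1}$, and a vertex of $A_i \cap A_{i+2}$ would form a directed $2$-cycle with $v_{i-1}$.

Deleting $v_i$ from the square leaves an induced path that lies in exactly $|A_i|$ squares. So, by the Cauchy--Schwarz inequality, our square receives weight
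\[
\sum_{i=1}^4 \frac1{|A_i|} \geq \frac{16}{\sum_i |A_i|} \geq \frac{16}{n}.
\]
The total weight is at most $\tilde P_3(G)$, and Lemma~\ref{squares} follows.
\end{proof}

\begin{lemma}\label{bad}
We have $B \geq \sum_v \bigl(m(v)^3 + 6s(v)(n-m(v))\bigr)$.
\end{lemma}

\begin{proof}
Consider the four-tuples with first entry $v$. In $m(v)^3$ of them, the other three entries all lie in $M(v)$. In a further $3 \cdot 2s(v) \cdot (n-m(v))$ of them, exactly two entries lie in $M(v)$, and these two form a stable triple with $v$. All these four-tuples are bad, because a $4$-vertex path has neither an isolated vertex nor a stable triple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
Put $x_v = m(v)/n$ and $y_v = 2s(v)/n^2$. Then $0 \leq x_v \leq 1$, and $0 \leq y_v \leq x_v^2$ because $s(v) \leq \binom{m(v)}{2}$. Lemmas~\ref{squares} and~\ref{identity} give the first of the following inequalities, and Lemma~\ref{bad} gives the second:
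\[
72Q \leq \frac94\, n^3 \sum_v \bigl(x_v - 2x_v^2 + y_v\bigr),
\qquad
B \geq n^3 \sum_v \bigl(x_v^3 + 3y_v(1-x_v)\bigr).
\]
Writing $f(x) = \frac94 x - \frac92 x^2 - x^3$ and subtracting, we get
\begin{equation}\label{local}
72Q - B \leq n^3 \sum_v \Bigl(f(x_v) + 3y_v\bigl(x_v - \tfrac14\bigr)\Bigr).
\end{equation}
The maximum of $f$ on $[0,1]$ is $f(\sqrt3 - \frac32) = 6\sqrt3 - \frac{81}{8} < .268$. If $x_v \leq \frac14$, the term for $v$ in (\ref{local}) is at most $f(x_v)$. If $x_v > \frac14$, it is at most $g(x_v)$, where $g(x) = f(x) + 3x^2(x-\frac14)$. Since $g'(x) = 6(x-\frac14)(x-\frac32) \leq 0$ on $[\frac14,1]$, we have $g(x_v) \leq g(\frac14) = f(\frac14)$. Every term in (\ref{local}) is therefore less than $.268$, and (\ref{account}) yields
\[
P_4(G) \leq \frac{1.268}{24}\,n^4 < .0529\,n^4 < \frac4{75}\,n^4. \qedhere
\]
\end{proof}

We do not claim that the constant in Theorem~\ref{four} is best possible. As noted in \cite{SS}, the four-tournament example of Section~\ref{circlesection} shows that it cannot be less than $25/512 \approx .0488$.

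\end{document}
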